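\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\raag}{A_\Gamma}
\newcommand{\Id}{\mathrm{Id}}

\title{Projective linear groups acting on the outer automorphism group of a right-angled Artin group: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bregman and Fullarton proved that, for every $n\geq 2$, the group $\PGL_n(\Z)$ embeds in $\Out(\Out(\raag))$ for infinitely many focused graphs $\G$. We give a short proof using wheels with subdivided rims. For these graphs $\Out(\raag)$ is a semidirect product of $\Z^n$ with a finite abelian group acting by signs, and the embedding needs no matrix computation. We also show that in these examples $\PGL_n(\Z)$ has finite index in $\Out(\Out(\raag))$.
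\end{abstract}

\section{Introduction}

The \emph{right-angled Artin group} $\raag$ of a finite simplicial graph $\G$ has one generator for each vertex, and one relation for each edge, stating that its endpoints commute. Edgeless graphs give free groups and complete graphs give free abelian groups. This note concerns the group $\Out(\Out(\raag))$, which records the failure of $\Out(\raag)$ to be algebraically rigid.

Following Bregman and Fullarton \cite[Section 3]{BF}, call $\G$ \emph{focused at} a vertex $c$ if no vertex $v\neq c$ dominates another vertex, and $\G\setminus\st(v)$ is connected for every $v\neq c$. (The terminology is recalled in Section 2.) Our purpose is to give a short proof of their main theorem.

\begin{maintheorem}[Bregman--Fullarton]\label{main}
Let $n\geq 2$. Then $\PGL_n(\Z)$ embeds in $\Out(\Out(\raag))$ for infinitely many focused graphs $\G$.
\end{maintheorem}

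Nothing of this kind happens at the two ends of the family. Hua and Reiner \cite{HR} showed that $\Out(\GL_n(\Z))$ has at most four elements, and $\Out(\Out(F_n))$ is trivial for $n\geq 3$ by work of Khramtsov \cite{K} and of Bridson and Vogtmann \cite{BV}. Fullarton \cite{F} showed that $|\Out(\Out(\raag))|$ is unbounded as $\G$ varies, and Theorem~\ref{main} gave the first infinite examples.

The proof in \cite{BF} treats all focused graphs without symmetries. It uses normal forms in $\raag$ to find a basis for a free abelian normal subgroup of $\Out(\raag)$, and describes the action of the inversions on this basis by six families of relations. It then computes the centralizer of that action by block matrices, meeting a level 2 congruence subgroup on the way, and finally passes to the quotient by inner automorphisms. An infinite family of suitable graphs is not written down there.

Our approach is to choose the graphs first. We take wheels whose rims are subdivided into arcs of different lengths. They admit no transvections, so the inversions act by scalars and there is no centralizer to compute. A map to a free group of rank three takes the place of normal forms. The only result about right-angled Artin groups that we quote is Laurence's generating set, which is also the starting point of \cite{BF}.

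For these graphs one can also see that Theorem~\ref{main} accounts for nearly all of $\Out(\Out(\raag))$. The following complement plays no part in the proof of Theorem~\ref{main}.

\begin{maintheorem}\label{index}
If $\G$ is one of the wheels with $n+1$ spokes defined in Section 3, then $\Out(\Out(\raag))\cong K\rtimes\PGL_n(\Z)$ for a finite group $K$.
\end{maintheorem}

\textbf{Sources of the ideas.} The wheels are Fullarton's graphs $\G_E$ \cite[Section 4]{F}. He observed that they have no domination and no symmetries, and used them to produce finite subgroups of $\Out(\Aut(\raag))$. The device of extending a lattice automorphism by the identity on a complementary subgroup is used in \cite[Section 3.1]{F} and in \cite{BF}, and our embedding is the one that the recipe of \cite{BF} yields for these graphs. Excluding domination by excluding leaves and short cycles is standard; compare the atomic graphs of \cite{BKS}. The contribution here is to notice that Fullarton's wheels are focused, and that they reduce Theorem~\ref{main} to the direct argument below. We do not recover the analysis of general focused graphs in \cite{BF}, which the theorem does not require.

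\textbf{Outline of the paper.} Section 2 fixes notation and states Laurence's theorem. Theorem~\ref{main} is proved in Section 3, and Theorem~\ref{index} in Section 4.

\section{Preliminaries}

For a vertex $v$ of $\G$, write $\lk(v)$ for its set of neighbors and $\st(v)=\lk(v)\cup\{v\}$. A vertex $u$ \emph{dominates} $v$ if $\lk(v)\subseteq\st(u)$. Laurence \cite{L}, confirming a conjecture of Servatius \cite{S}, proved that the following automorphisms generate $\Aut(\raag)$. In each case, generators that are not mentioned are fixed.
\begin{enumerate}
\item \emph{Inversions}: $\iota_v\colon v\mapsto v^{-1}$, for a vertex $v$.
\item \emph{Graph symmetries}: the permutations of the vertices induced by $\Aut(\G)$.
\item \emph{Transvections}: $v\mapsto uv$, where $u\neq v$ and $u$ dominates $v$.
\item \emph{Partial conjugations}: $\chi_{v,P}\colon x\mapsto vxv^{-1}$ for all $x\in P$, where $P$ is a component of $\G\setminus\st(v)$.
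\end{enumerate}
If $\G\setminus\st(v)$ is connected, then the partial conjugation by $v$ is inner. The inversions generate a finite abelian group $I_\G$. It acts faithfully on the abelianization of $\raag$, so we may regard it as a subgroup of $\Out(\raag)$.

\section{Proof of Theorem A}

Fix $n\geq 2$ and integers $2\leq p_0<p_1<\dots<p_n$. Let $P_i$ be a path with $p_i$ vertices. Using new vertices $s_0,\dots,s_n$, join
\[ s_0,\ P_0,\ s_1,\ P_1,\ \dots,\ s_n,\ P_n \]
in this cyclic order to form a cycle, the \emph{rim}. Add one more vertex $c$, adjacent to exactly $s_0,\dots,s_n$, and call the resulting \emph{wheel} $\G$ (see Figure~\ref{wheel}). The components of $\G\setminus\st(c)$ are $P_0,\dots,P_n$, and any two of the $s_i$ are at least three edges apart along the rim.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\foreach \k in {0,...,11} {\coordinate (r\k) at ({90-30*\k}:1);}
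\draw (0,0) circle (1);
\foreach \k in {0,3,7} {\draw (0,0) -- (r\k);}
\foreach \k in {0,...,11} {\filldraw[fill=white] (r\k) circle (1.4pt);}
\foreach \k in {0,3,7} {\fill (r\k) circle (1.4pt);}
\fill (0,0) circle (1.4pt) node[below right] {$c$};
\node at (90:1.22) {$s_0$};
\node at (0:1.25) {$s_1$};
\node at (-120:1.25) {$s_2$};
\node at (45:1.27) {$P_0$};
\node at (-60:1.27) {$P_1$};
\node at (165:1.27) {$P_2$};
\end{tikzpicture}
\caption{The wheel with $(p_0,p_1,p_2)=(2,3,4)$. The black vertices form $\st(c)$.}
\label{wheel}
\end{figure}

\begin{prop}\label{graph}
The wheel $\G$ is focused at $c$. Moreover, no vertex dominates another, and $\Aut(\G)$ is trivial.
\end{prop}

\begin{proof}
Every vertex has at least two neighbors, and every cycle has length at least five. If $u\neq v$ dominated $v$, then $u$, $v$ and two neighbors of $v$ would form a triangle or a square, according as $u$ is one of these neighbors or not. So no vertex dominates another.

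If $v\neq c$, then $\st(v)$ meets the rim in three consecutive vertices, at most one of which is an $s_i$. The rest of the rim is a path containing some $s_j$, and $c$ is either deleted or attached to this path. Thus $\G\setminus\st(v)$ is connected, and $\G$ is focused at $c$.

A symmetry of $\G$ fixes $c$, the only vertex whose star disconnects. It therefore preserves each $P_i$, as their sizes differ. Since $n\geq2$, the vertex $s_i$ is the only one with neighbors in both $P_{i-1}$ and $P_i$ (indices modulo $n+1$). So each $s_i$ is fixed, and hence so is each vertex of each $P_i$.
\end{proof}

Define a homomorphism $\varepsilon\colon I_\G\to\{\pm1\}$ by $h(c)=c^{\varepsilon(h)}$.

\begin{prop}\label{structure}
We have $\Out(\raag)\cong\Z^n\rtimes I_\G$, where $h\in I_\G$ acts on $\Z^n$ as multiplication by $\varepsilon(h)$.
\end{prop}

\begin{proof}
For $a=(a_0,\dots,a_n)\in\Z^{n+1}$, let $\chi_a=\prod_i\chi_{c,P_i}^{a_i}$. This automorphism fixes $\st(c)$ and sends $x\in P_i$ to $c^{a_i}xc^{-a_i}$, so $\chi_a\chi_b=\chi_{a+b}$. Let $T$ be the image of the $\chi_a$ in $\Out(\raag)$.

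If all the $a_i$ are equal, then $\chi_a$ is conjugation by $c^{a_0}$. Conversely, suppose that $\chi_a$ is inner. Take $x\in P_i$ and $y\in P_j$ with $i\neq j$, and put $d=a_j-a_i$. Then $xy$ is conjugate to $\chi_a(xy)$, and hence to $xc^dyc^{-d}$. The vertices $c,x,y$ are pairwise non-adjacent, so killing the other generators maps $\raag$ onto the free group on $c,x,y$. There both words are cyclically reduced, of lengths $2$ and $2+2|d|$, which forces $d=0$. Therefore
\[ T\cong\Z^{n+1}/\Z(1,\dots,1)\cong\Z^n. \]

By Laurence's theorem and Proposition~\ref{graph}, $T$ and $I_\G$ generate $\Out(\raag)$. Evaluating on vertices gives $h\chi_ah^{-1}=\chi_{\varepsilon(h)a}$ for $h\in I_\G$, so $T$ is normal and the action is as stated. Finally, $T\cap I_\G$ is trivial because $T$ is torsion-free and $I_\G$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{structure}, we may identify $G=\Out(\raag)$ with the set of pairs $(t,h)$, where $t\in\Z^n$ and $h\in I_\G$, multiplied by the rule
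\[ (t,h)(t',h')=(t+\varepsilon(h)t',\,hh'). \]
Matrices commute with signs, so $\GL_n(\Z)$ acts on $G$ by the automorphisms
\[ \widetilde M(t,h)=(Mt,h). \]
Conjugation by $(t,h)$ acts on $\Z^n$ as $\varepsilon(h)$, so $\widetilde M$ can be inner only if $M=\pm\Id$. Conversely, $\widetilde{-\Id}$ is conjugation by $(0,\iota_c)$, since $I_\G$ is abelian. Thus the homomorphism $\GL_n(\Z)\to\Out(G)$ has kernel exactly $\{\pm\Id\}$, and $\PGL_n(\Z)$ embeds in $\Out(G)$.

The graph $\G$ is focused by Proposition~\ref{graph}, and letting $p_n$ grow gives infinitely many non-isomorphic such graphs.
\end{proof}

\textbf{Remark.} The action $M\mapsto\widetilde M$ is faithful. So the proof also recovers \cite[Corollary 3.5]{BF}: each subgroup of $\GL_n(\Z)$ embeds in $\Aut(\Out(\raag))$, and each subgroup of $\PGL_n(\Z)$ embeds in $\Out(\Out(\raag))$, for infinitely many $\G$.

\section{Proof of Theorem B}

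We keep the notation $G=\Z^n\rtimes I_\G$, and let $e_1,\dots,e_n$ be the standard basis of $\Z^n$. The multiplication rule shows that the center of $G$ is the finite group $E=\{(0,h):\varepsilon(h)=1\}$, and that
\begin{equation}\label{square}
(t,h)^2=(t+\varepsilon(h)t,\,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{index}]
By \eqref{square}, the squares in $G$ form the subgroup $2\Z^n$, which is therefore characteristic. Restricting to it gives a homomorphism $\Aut(G)\to\GL_n(\Z)$ that sends $\widetilde M$ to $M$ and inner automorphisms to $\pm\Id$. The induced map $\Out(G)\to\PGL_n(\Z)$ is a left inverse to the embedding of Section 3. It remains to show that its kernel $K$ is finite.

Represent an element of $K$ by $\phi\in\Aut(G)$. After composing with conjugation by $(0,\iota_c)$ if necessary, we may assume that $\phi$ is the identity on $2\Z^n$. Then $\phi(0,\iota_c)=(t,h)$ inverts $2\Z^n$, so $\varepsilon(h)=-1$. Conjugation by $(u,1)$ fixes $\Z^n$ pointwise and sends $(t,h)$ to $(t+2u,h)$, so we may also assume that $t\in\{0,1\}^n$.

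Now $\phi(E)=E$. Also $\phi(e_i,1)^2=(2e_i,1)$, so $\phi(e_i,1)\in(e_i,1)E$ by \eqref{square}. The group $G$ is generated by the finite set consisting of $(0,\iota_c)$, the $(e_i,1)$ and the elements of $E$, and each of these has only finitely many possible images under $\phi$. Hence $K$ is finite.
\end{proof}

\end{document}
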